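# Universal scaling functions for all current cumulants in nonequilibrium mass transport processes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all steady-state cumulants of the time-integrated bond current $\mathcal Q(T)$, on the diffusive time scale, for a broad class of conserved-mass transport processes on a ring of $L$ sites. The class contains the mass chipping models and the Kipnis–Marchioro–Presutti model. Neither detailed balance nor knowledge of the steady state is required. Starting from the microscopic rules, we prove that the suitably scaled $n$th cumulant converges to a model-independent function $\mathcal W_n(y)$ of $y=DT/L^2$, where $D$ is the bulk-diffusion coefficient. This was previously known for $n=2$. We show that the limit is governed by the equations of macroscopic fluctuation theory, and we solve these equations on the ring at finite time. The generating function of the $\mathcal W_n$ is given by a closed pair of integral equations in one variable, from which every cumulant follows by residues. We calculate $\mathcal W_4(y)$ explicitly. For $y\gg1$ the even cumulants beyond the variance saturate at values proportional to $L$, which we obtain in closed form.

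## I. Introduction

The current through one bond of a finite diffusive system passes through two large-time regimes. Its variance grows as $T^{1/2}$ until density fluctuations have spread over the system, and linearly afterwards. Describing the non-Gaussian statistics across this crossover is difficult, especially when detailed balance is broken and the steady state is unknown.

Macroscopic fluctuation theory (MFT) [1] proposes an answer in terms of a nonlinear boundary-value problem, which has been solved on either side of the crossover. On the infinite line, Derrida and Gerschenfeld found the current statistics of the exclusion process and of the Kipnis–Marchioro–Presutti (KMP) model [2,3]. Inverse scattering and Wiener–Hopf methods later gave complete solutions in that geometry [4–7]. On a ring, results are available when $T\to\infty$ is taken first [8,9]. For a finite system at finite time, Suzuki and Sasamoto recently obtained the variance with reservoirs, and the full statistics when the particles are effectively independent [10]. Adapting inverse scattering to periodic boundary-value problems of this kind was identified as an obstacle in Ref. [11].

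On the microscopic side, Hazra, Mukherjee and Pradhan [12] calculated the variance for three mass chipping models (MCMs) on a ring. With $\chi$ the mobility, they found that $D\langle\mathcal Q^2\rangle/2\chi L$ has the same limit in all three,

$$
\mathcal W(y)=y+\sum_{m\ne0}\frac{1-e^{-4\pi^2m^2y}}{4\pi^2m^2},\qquad y=\frac{DT}{L^2}.\tag{1}
$$

They also raised the problem of deriving MFT for such models from the dynamical rules.

In this paper we extend their result to cumulants of every order and to all the models of Sec. II. Let $\rho$ be the density and $b=\chi/D\rho^2$. Our first result is that, for each $n\ge2$ and fixed $y>0$, there is an $\epsilon>0$ such that

$$
\boxed{\ \langle\mathcal Q^n(T)\rangle_c=n!\,L\rho^n b^{\,n-1}\left[\mathcal W_n(y)+O(L^{-\epsilon})\right].\ }\tag{2}
$$

The functions $\mathcal W_n$ do not depend on the model, and $\mathcal W_2=\mathcal W$.

Our second result determines them. Let $\mathsf C$ consist of the line $\operatorname{Re}s=1$, oriented upwards, and the line $\operatorname{Re}s=-1$, oriented downwards. Define

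$$
\mathcal Cf(k)=\frac1{2\pi i}\int_{\mathsf C}\frac{f(s)\,ds}{s-k}.
$$

For small parameters $g$ and $\theta$, the equations

$$
\boxed{
\begin{aligned}
G(k)&=g\exp\Big[\tfrac12k^2y-\mathcal C\ln(1-Y)(k)\Big],\\
Z(k)&=\exp\Big[k-\theta+\mathcal C\ln\frac{1-Y/Z}{1-YZ}(k)\Big],\qquad Y=\frac{G^2Z}{(Z-1)^2},
\end{aligned}}\tag{3}
$$

have a unique solution with $Y$ small on $\mathsf C$. Under the integrals, $G$ and $Z$ denote limits from $|\operatorname{Re}k|>1$. Set $\Theta=\ln Z+2\operatorname{artanh}G$. The series $\Psi(\alpha)=\sum_{n\ge2}\mathcal W_n\alpha^n$ converges near $\alpha=0$ and is given parametrically by

$$
\boxed{\ \Theta(0)=0,\qquad \alpha=G(0)\,\Theta'(0),\qquad \alpha\Psi'(\alpha)=\Theta'(0)-1.\ }\tag{4}
$$

The first condition fixes $\theta$ as a function of $g$. It follows that the odd $\mathcal W_n$ vanish and that, with $B_{2j}$ the Bernoulli numbers,

$$
\lim_{y\to\infty}(2j)!\,\mathcal W_{2j}(y)=\frac{|B_{2j}|}{j^2}\binom{2j-2}{j-1},\qquad j\ge2.\tag{5}
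$$

Several tools come from earlier work. The representation by walkers in a common random environment is standard for random average processes [13]. Recursions for conditional cumulants, and their relation to Hamilton–Jacobi equations, appear in other settings in Refs. [14,15]. Our Lax pair is that of Kaup and Newell [16], applied to the KMP model on the line by Bettelheim, Smith and Meerson [5]. The parametric form (3)–(4) resembles the long-time solution of Brunet and Derrida for a directed polymer on a cylinder [17].

Section II defines the models. Section III proves Eq. (2), and Sec. IV proves Eqs. (3) and (4). Section V gives the fourth cumulant and the two asymptotic regimes. We compare the models in Sec. VI and conclude in Sec. VII.

## II. Models

The sites of a ring carry masses $m_x\ge0$ with sum $\rho L$. Each site $i$ has a Poisson clock of unit rate. When it rings, every site $x$ in the window $|x-i|\le r_0$ sends random fractions $R_i(x,x\pm1)$ of its mass to its two neighbors and keeps the rest. The fractions may be correlated in any way within an update. They are drawn afresh at each update, from a translation-invariant law that depends on neither the masses nor $L$.

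The models of Ref. [12] are the following examples, with $0<\tilde\lambda\le1$, $\xi$ uniform on $[0,1]$, and all unlisted fractions equal to zero.

**MCM I:** $R_i(i,i+1)=\tilde\lambda\xi$ and $R_i(i,i-1)=\tilde\lambda(1-\xi)$.

**MCM II:** One of $R_i(i,i\pm1)$, chosen by a fair coin, equals $\tilde\lambda\xi$.

**MCM III:** $R_i(i,i+1)=\tilde\lambda\xi$ and $R_i(i+1,i)=\tilde\lambda(1-\xi)$. For $\tilde\lambda=1$ this is the KMP model.

A *walker* jumps from $x$ to $x\pm1$ at an update with probability $R_i(x,x\pm1)$. Several walkers move independently given the updates. After averaging over the updates they form a Markov chain, and they interact only when their separation lies in the *core* $|r|\le2r_0$. We make two assumptions.

- **(A1)** There is no drift: $\sum_i\langle R_i(0,1)\rangle=\sum_i\langle R_i(0,-1)\rangle=D>0$.
- **(A2)** The separation of two walkers is an irreducible chain on $\mathbb Z$.

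Both hold in the examples. Letting two walkers stay together after they meet shows that any two mass configurations driven by the same updates approach each other. Hence the steady state is unique and attracts every initial state.

Put $J_i(x)=R_i(x,x+1)-R_i(x,x-1)$ and $\Lambda(r)=\sum_i\langle J_i(0)J_i(r)\rangle$. As in Ref. [12], $2\chi$ is the variance of the current summed over all bonds, per site and per unit time:

$$
2\chi=\lim_{L\to\infty}\sum_r\Lambda(r)\langle m_0m_r\rangle.
$$

We assume $\chi>0$.

We need one more expression for $\chi$. Let $\mathcal A$ be the generator of the separation. Solve $\mathcal A\zeta_0=\Lambda$ on $|r|<2r_0+4$ with zero boundary values, which is possible by (A2). The solution is even, and affine on each side of the core. It therefore extends to $\mathbb Z$ with some slopes $\pm\beta$.

The stationary law of the separation on the ring is $\langle m_0m_r\rangle/\rho^2L$. Away from the core it is harmonic and even, hence constant, and by (A2) this constant is $L^{-1}+O(L^{-2})$. The stationary average of $\mathcal A\zeta_0$ vanishes, and the kink of $\zeta_0$ at $r=L/2$ contributes $-4D\beta$ times that constant. Thus

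$$
2\chi=4D\beta\rho^2,\qquad\text{that is,}\qquad\beta=b/2.\tag{6}
$$

## III. Theory: microscopic derivation

### A. Definitions and notations

From now on, positions are measured in units of $L$ and times in units of $L^2/D$. The current is counted across the bond $(0,1/L)$ during $0<t<y$. Lattice functions are extended as constants on lattice cells, so that sums become integrals over the unit torus. The lattice derivative in the first variable is $\nabla_1f=L[f(x_1+1/L,\dots)-f(x_1,\dots)]$.

The generator and transition density of $n$ walkers are $\mathcal L_n$ and $P_t$. The heat kernel of the torus, in any dimension, is $p_t$. We set

$$
r_t=L^{-1}+\min(t,1)^{1/2}.
$$

We write $A\prec B$ if $A\le C_\eta L^\eta B$ for every $\eta>0$. A term is *negligible* if it is smaller than every power of $1/L$. The positive constants $c,C,\epsilon$ may depend on $n$, $y$ and the model, and may change from line to line.

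### B. Propagator of $n$ walkers

Outside the core, the separation of two walkers is a simple random walk. An excursion from the core therefore outlasts a time $t\le1$ with probability of order $1/Lr_t$, and has an exponential tail for $t>1$. By (A2), each visit to the core lasts a time of order $L^{-2}$ and reaches separation zero with probability bounded below. Counting excursions gives two bounds:

- the mean time spent in the core up to $t$ is at most $C(\sqrt t+t)/L$;
- two initially adjacent walkers have not met by time $t$ with probability at most $Ce^{-ct}/Lr_t$.

Each walker alone is a simple random walk, so displacements larger than $r_t\ln^2L$ on the ring have negligible probability.

Let $f$ be smooth. By (A1) and Taylor expansion, $\mathcal L_nf$ differs from the Laplacian of $f$ by $O(\|\partial^2f\|_\infty)$ when some pair is in the core. Otherwise the difference is $O(L^{-2}\|\partial^4f\|_\infty)$. Duhamel's formula and the first bound above give

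$$
\|P_tf-p_tf\|_\infty\le C\frac{\sqrt t+t}{L}\|\partial^2f\|_\infty+C\frac t{L^2}\|\partial^4f\|_\infty.\tag{7}
$$

We now deduce

$$
P_t(x,x')\prec r_t^{-n},\qquad|\nabla_1P_t(x,x')|\prec e^{-ct}r_t^{-n-1}.\tag{8}
$$

Let $\Pi(t,r)$ be the largest probability, over starting points and cubes of side $r$, of being in the cube at time $t$. Applying (7) to a bump of width $r$ gives $\Pi(R^2,r)\le C(r/R)^n$ whenever $r\le R\le\min\{1,r(Lr)^{1/(n+1)}\}$. By the Markov property and the displacement bound,

$$
\Pi(t,r)\prec(r/R)^n\,\Pi(t-R^2,R).
$$

Start from $r=L^{\eta-1}$. A number of steps depending only on $\eta$ and $n$ reaches the scale $\sqrt t/2$. Since $\eta$ is arbitrary, the first bound in (8) follows for $t\le1$, and then for all $t$ by the Markov property.

For the second bound, couple two copies of the system that differ by a shift of walker 1 by one site. The other walkers coincide, and the two versions of walker 1 stay together once they meet. This gives $\int|\nabla_1P_t|\,dx'\le Ce^{-ct}/r_t$. Writing $\nabla_1P_t=(\nabla_1P_{t/2})P_{t/2}$ completes the proof of (8).

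### C. Calculation scheme

Let $\mu=m/\rho L$ and $N=L/b$, and let $\mathcal Q_{>t}$ be the part of $\mathcal Q$ accumulated after time $t\le y$. Given the updates, $\mathcal Q_{>t}$ is linear in $\mu(t)$. Its $n$th conditional cumulant is therefore a homogeneous polynomial of degree $n$. As formal power series,

$$
S_t(\mu)\equiv\ln\big\langle e^{\alpha\mathcal Q_{>t}/b\rho}\,\big|\,\mu(t)=\mu\big\rangle=N\sum_{n\ge1}\alpha^n\int u_n(t)\,d\mu^{\otimes n},\tag{9}
$$

with symmetric kernels $u_n$. Because the steady state is attracting,

$$
\lim_{t\to-\infty}u_n(t,x)=\frac{\langle\mathcal Q^n\rangle_c}{n!\,L\rho^nb^{n-1}}.\tag{10}
$$

The backward equation is $-\partial_tS=(L^2/D)\sum_i\langle e^{\delta_iS}-1\rangle$. Here $\delta_iS$ is the change of $S$ in an update at $i$, plus $\alpha/b\rho$ times the current counted in that update. Write $\mathcal R_iu_n=R_i^{\otimes n}u_n-u_n$, and include the counted current in $\mathcal R_iu_1$. Matching powers of $\alpha$ gives, for $n\ge2$,

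$$
\begin{aligned}
u_n(t)&=\int_t^yP_{t'-t}\,\sigma_n(t')\,dt',\\
\sigma_n&=\frac{L^2}D\sum_{m\ge2}\frac{N^{m-1}}{m!}\sum_{n_1+\dots+n_m=n}\operatorname{Sym}\sum_i\langle\mathcal R_iu_{n_1}\otimes\dots\otimes\mathcal R_iu_{n_m}\rangle,
\end{aligned}\tag{11}
$$

where Sym averages over permutations of the $n$ variables. This recursion is exact.

Define $w_n=\nabla_1u_n$ for $n\ge2$, and $w_1=\nabla_1u_1+L\,\mathbf 1_{x=0}\mathbf 1_{0<t<y}$. Then

$$
\mathcal R_iu_1(x)=L^{-1}\big[R_i(x,x+\tfrac1L)\,w_1(x)-R_i(x,x-\tfrac1L)\,w_1(x-\tfrac1L)\big].\tag{12}
$$

The same formula holds for $\mathcal R_iu_n$, with $w_n$ in place of $w_1$, when only the first variable lies in the window. By (A1), $w_1$ solves the backward lattice heat equation. It is the lattice version of

$$
\bar w_1(t,x)=p_{y-t}(x)-\mathbf 1_{t<0}\,p_{-t}(x).\tag{13}
$$

We will show that (11) converges to the model-independent recursion

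$$
\begin{aligned}
\bar\sigma_n&=\operatorname{Sym}\sum_{j+l=n}jl\;\delta(x_1-x_2)\,\bar w_j(x_1,\cdot)\,\bar w_l(x_2,\cdot),\\
\bar u_n(t)&=\int_t^yp_{t'-t}\,\bar\sigma_n(t')\,dt',\qquad\bar w_n=\partial_1\bar u_n.
\end{aligned}\tag{14}
$$

The two dots stand for disjoint sets of the remaining variables. We define

$$
\mathcal W_n(y)=\int_{-\infty}^y\!\!\int\bar\sigma_n\,dx\,dt.\tag{15}
$$

### D. Bounds on the cumulant kernels

Let $\tau(t)=\min(r_{|t|},r_{y-t})$ and $d(t,x)=|x|+\tau(t)$, where $|x|$ is the distance to the origin on the ring. We claim that

$$
|w_n(t,x)|\prec e^{-c|t|}\prod_{j=1}^nd(t,x_j)^{-1}.\tag{16}
$$

For $n=1$ this is the usual bound on the lattice heat kernel. Suppose it holds below order $n$. Each factor $\mathcal R_iu$ in (11) is a sum of boundedly many terms of size $L^{-1}|w|$, and vanishes unless one of its variables lies in the window. The powers of $L$ combine to $L^2L^{m-1}L^{-m}=L$. Hence

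$$
|\sigma_n|\prec e^{-c|t|}\sum_{j<l}L\,\mathbf 1_{|x_j-x_l|\le C/L}\prod_{j'}d(t,x_{j'})^{-1}.\tag{17}
$$

Insert (17) and (8) into the gradient of (11). Put $r=r_{t'-t}$ and restrict each $x_j'$ to lie within $r\ln^2L$ of $x_j$. A variable outside the close pair contributes

$$
\frac1r\int\frac{dx'}{d(t',x')}\prec\frac1{d(t,x)}.
$$

Indeed, if $d(t,x)\ge Cr\ln^2L$, then $d(t',x')$ is comparable to $d(t,x)$. Otherwise $1/r\prec1/d(t,x)$ and the integral is $O(\ln L)$.

For the close pair, say $(1,2)$, the same two cases and $\int d^{-2}dx'\le C/\tau$ give a contribution

$$
\prec\frac{r^{-1}+\tau(t')^{-1}}{d(t,x_1)\,d(t,x_2)}.
$$

The gradient supplies one more factor $e^{-c(t'-t)}/r$. Over unit time intervals, $r^{-2}$ and $\tau^{-2}$ have integrals $O(\ln L)$. The time integral is thus $\prec e^{-c|t|}$ by the Cauchy–Schwarz inequality, which proves (16).

### E. Averaging the collision term

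The microscopic rules drop out through the following estimate. Let $t_L=-\ln^2L$. Suppose that $f(t,x)$, its time derivative and its first four space derivatives are bounded by $H$. Then, uniformly in $x$ and $t\in[t_L,y]$,

$$
\left|\int_t^y\!\Big(P_{t'-t}\Big[\frac{L\Lambda(L(x_1-x_2))}{2bD}f\Big]-p_{t'-t}\big[\delta(x_1-x_2)f\big]\Big)dt'\right|\prec HL^{-1/4}.\tag{18}
$$

To prove it, let $\delta_\ell$ be a smooth even bump of unit mass supported in $|x|\le\ell=L^{-1/4}$. By (6), there is an even $\zeta_1$ with $\zeta_1''=b\,\delta_\ell$ such that

$$
\zeta(x)=L^{-1}\zeta_0(Lx)-\zeta_1(x)
$$

vanishes for $|x|>\ell$. This function is $O(\ell)$ and has bounded slope. It satisfies

$$
\mathcal L_n\zeta(x_1-x_2)=\frac LD\Lambda-2b\,\delta_\ell+O(\ell^{-1})\mathbf 1_{\rm core}+O(L^{-2}\ell^{-3}).
$$

Apply Dynkin's formula to $\zeta f$. Apart from $f\mathcal L_n\zeta$, all terms are $O(H\ell)$ or $O(H)\mathbf 1_{|x_1-x_2|\le2\ell}$. By (8), the mean time spent at separation below $2\ell$ is $\prec\ell$. Replacing $L\Lambda/2bD$ by $\delta_\ell$ in (18) therefore costs $\prec H(\ell+1/L\ell)$.

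Next, replacing $P$ by $p$ costs $\prec H(L^{-1}\ell^{-3}+L^{-2}\ell^{-5})$, by (7). Finally, replacing $\delta_\ell$ by $\delta$ under the heat kernel costs $\prec H\ell$. These errors add up to (18).

### F. Scaling limit

Define the norms

$$
\|w\|_{(p)}^p=\int_{-\infty}^y\!dt\int dx_1\Big(\int|w|\,dx_2\cdots dx_n\Big)^p.
$$

Equation (16) gives $\|w_n\|_{(3)}\prec1$. By the Cauchy–Schwarz inequality, a product of $w_j$ and $w_l$ joined by $\delta(x_1-x_2)$, or by $L\mathbf 1_{|x_1-x_2|\le C/L}$, has total variation at most $C\|w_j\|_{(2)}\|w_l\|_{(2)}$.

We prove by induction that

$$
\|w_n-\bar w_n\|_{(1)}+\|w_n-\bar w_n\|_{(2)}=O(L^{-\epsilon}).\tag{19}
$$

It suffices to bound the first norm. The second then follows by applying $\|\cdot\|_{(2)}\le\|\cdot\|_{(1)}^{1/4}\|\cdot\|_{(3)}^{3/4}$ to the differences between sizes $L,2L,4L,\dots$ and summing. For $n=1$, the bound follows from the local limit theorem for the simple random walk.

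Assume (19) below order $n$. Then $\bar\sigma_n$ is a finite measure, so (14) and (15) are well defined. By (16) and the induction hypothesis, times $t<t_L$ contribute $O(L^{-\epsilon})$ and can be discarded.

*Smooth approximation.* For $j<n$, take the function $w_j$ of a much smaller ring, of size $L'=\lfloor L^\eta\rfloor$. It decays exponentially in time. Its size and its time derivative (for $t\ne0$) are bounded by a power of $L'$. Smoothing it on a sufficiently high power of $1/L'$ gives a function $w_j^*$ with derivatives $O(L^{C\eta})$. By (19), $w_j^*$ is within $O(L^{-c\eta})$ of both $w_j$ and $\bar w_j$ in $\|\cdot\|_{(2)}$.

*The source.* Configurations with three variables in one window contribute $\prec1/L$ to the $L^1$ norm of $\sigma_n$, by (17). They include all terms of (11) with $m\ge3$. In the remaining terms, exactly one variable of each of two factors lies in the window, and it can be chosen in $jl$ ways. Formula (12) applies to both factors, so in $L^1$

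$$
\sigma_n=\operatorname{Sym}\sum_{j+l=n}jl\,\frac{L\Lambda(L(x_1-x_2))}{2bD}\,w_j^*w_l^*+O(L^{-c\eta}+L^{C\eta-1}).
$$

By (8) and the displacement bound, $P_t$ has norm $\prec1$ on $L^1$. Using (18) with $H=L^{C\eta}$ and choosing $\eta$ small, we obtain

$$
\sup_{t_L\le t\le y}\|u_n(t)-\bar u_n(t)\|_{L^1}=O(L^{-\epsilon}).\tag{20}
$$

*The gradient.* Let $t_0=L^{-\epsilon'}$. By (8) and (17), $w_n(t)$ equals $\nabla_1P_{t_0}u_n(t+t_0)$ up to an error $\prec\sqrt{t_0}$ in $\|\cdot\|_{(1)}$. Here $u_n=0$ after time $y$. The same holds for the barred functions.

If all walkers start more than $3\sqrt{t_0}\ln^2L$ apart, $P_{t_0}$ is the kernel of independent walkers up to a negligible error. On this set, (20) and the local limit theorem bound the $L^1$ difference of the gradients by $\prec t_0^{-1/2}L^{-\epsilon}+t_0^{-C}L^{-1}$.

The complementary set has volume $\prec\sqrt{t_0}$. For $1<p<(n+2)/(n+1)$, both $w_n$ and $\bar w_n$ have space-time $L^p$ norm $\prec1$. For $w_n$ this follows from (16), and for $\bar w_n$ from $\partial_1p_t\in L^p$ and the finiteness of $\bar\sigma_n$. By Hölder's inequality this set contributes $\prec t_0^{\,c}$. Taking $\epsilon'$ small proves (19).

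Finally, the oscillation of $u_n(t_L,\cdot)$ and the source before $t_L$ are negligible, by (16) and (17). The limit (10) therefore equals $\int u_n(t_L)\,dx$ up to a negligible error. By (20) it equals $\mathcal W_n+O(L^{-\epsilon})$. This proves Eq. (2).

## IV. Exact generating function

### A. The MFT equations

We first construct, for small $\alpha$, a periodic solution of

$$
q_t=(q_x-2q^2v)_x,\qquad v_t=-(v_x+2qv^2)_x,\qquad\int_0^1q\,dx=1,\tag{21}
$$

with boundary conditions

$$
v(x,y)=\alpha\delta(x),\qquad\tilde v(x,0)=\alpha\delta(x),\qquad\tilde v\equiv v+(1/q)_x.\tag{22}
$$

These are the MFT equations for a quadratic mobility and a steady initial state.

It is convenient to use $v$ and $\tilde v$ as unknowns. When they are small, $q$ is determined analytically by $(1/q)_x=\tilde v-v$ and $\int q=1$. The first equation of (21) is then equivalent to $\tilde v_t=(\tilde v_x-2q\tilde v^2)_x$. The problem becomes

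$$
\begin{aligned}
v(t)&=\alpha p_{y-t}+2\int_t^y\partial_xp_{t'-t}*(qv^2)\,dt',\\
\tilde v(t)&=\alpha p_t-2\int_0^t\partial_xp_{t-t'}*(q\tilde v^2)\,dt'.
\end{aligned}
$$

With spatial $L^1$ norms, consider the ball

$$
\sup_{0<t<y}\Big(\|v\|_1+\sqrt{y-t}\,\|v_x\|_1+\|\tilde v\|_1+\sqrt t\,\|\tilde v_x\|_1\Big)\le C|\alpha|.\tag{23}
$$

On it, $\|q\tilde v^2\|_1=O(\alpha^2t^{-1/2})$ and $\|(q\tilde v^2)_x\|_1=O(\alpha^2/t)$. The first bound controls $\|\tilde v\|_1$. To control $\|\tilde v_x\|_1$, use the first for $t'<t/2$ and the second for $t'>t/2$. The same estimates apply to $v$ and to differences. The map is therefore a contraction for small $\alpha$. Its fixed point is analytic in $\alpha$, and smooth for $0<t<y$ by parabolic regularity.

Extend the solution to $t<0$ by $q(t)=p_{-t}*q(0)$ and $\tilde v=0$. Then (21) holds there too, and for all $t<y$

$$
v(t)=\alpha\bar w_1(t)+2\int_t^y\partial_xp_{t'-t}*(qv^2)\,dt'.\tag{24}
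$$

To connect this solution with (14), define the formal series

$$
\Phi(t,x)=\sum_{n\ge2}n\alpha^n\int\bar u_n(t,x,\cdot)\,q^{\otimes(n-1)},\qquad\hat v=\alpha\bar w_1+\Phi_x.
$$

Differentiating, and using (14) and the equation for $q$, gives

$$
-\Phi_t-\Phi_{xx}=2q\hat v^2+2\int K(x,x')\,[q^2(\hat v-v)](x')\,dx',
$$

where $K(x,x')=\sum_nn(n-1)\alpha^n\int\bar w_n(x',x,\cdot)\,q^{\otimes(n-2)}$. Every coefficient on the right is integrable, because $\|\bar w_n\|_{(2)}<\infty$. Comparison with (24) expresses $\hat v-v$ linearly in terms of itself, with coefficients $\hat v+v=O(\alpha)$ and $K=O(\alpha^2)$. Hence $\hat v=v$ at every order.

It follows that

$$
-\frac d{dt}\int\Phi q\,dx=2\int q^2v\,(v-\Phi_x)\,dx=2\alpha\int q^2v\,\bar w_1\,dx.
$$

The integral $\int\Phi q\,dx$ vanishes at $t=y$ and tends to $\alpha\Psi'$ as $t\to-\infty$. Introduce the height $h$ by $h_x=q$ and $h_t=h_{xx}-2q^2v$. Duhamel's formula and (13) then give

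$$
\Psi'(\alpha)=2\iint q^2v\,\bar w_1\,dx\,dt=h(0,0)-h(0,y).\tag{25}
$$

In particular, the series $\Psi$ converges for small $\alpha$.

### B. Floquet solutions

Take $\alpha\ne0$ small. Direct substitution shows that the evolution equations (21) are the compatibility conditions of $\psi_x=U\psi$ and $\psi_t=V\psi$, where

$$
U=\begin{pmatrix}k/2&-kv\\q&-k/2\end{pmatrix},\qquad
V=-kU+\begin{pmatrix}-kqv&k(v_x+2qv^2)\\q_x-2q^2v&kqv\end{pmatrix}.
$$

The solutions on $\mathbb R\times(0,y)$ form a two-dimensional space. The shift $x\to x+1$ acts on it with determinant one. We denote its trace by $\Delta(k)$.

The solutions extend to $t=0$ and $t=y$. Indeed, (23) gives $\int_0^y\|V(x_0,t)\|\,dt\le C(1+|k|^2)$ for almost every $x_0$. Written for $\psi_1+k\psi_2\int_{x_0}^xv$ and $\psi_2$, the $x$-equation involves only $q$ and the primitive of $v$. These are bounded and converge in $L^1$ at both ends.

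Set $\varphi=\psi_1-k\psi_2/q$. Then

$$
\partial_x\psi_1=\tfrac k2\psi_1-kv\psi_2,\qquad\partial_x\varphi=-\tfrac k2\varphi-k\tilde v\psi_2.
$$

By (22), $\psi_1(\cdot,y)$ and $\varphi(\cdot,0)$ are pure exponentials between integers. The linear functionals $A_n=\psi_1(n+\frac12,y)$ and $\tilde A_n=\varphi(n+\frac12,0)$ obey

$$
\begin{aligned}
e^{-k/4}A_n-e^{k/4}A_{n-1}&=-k\alpha\,\psi_2(n,y),\\
e^{k/4}\tilde A_n-e^{-k/4}\tilde A_{n-1}&=-k\alpha\,\psi_2(n,0).
\end{aligned}\tag{26}
$$

Let $[\cdot,\cdot]$ be the antisymmetric product of functionals, normalized by the constant Wronskian $[\psi_1(x,t),\psi_2(x,t)]=1$. It is invariant under the shift. Equation (26) gives

$$
[A_0,A_1]=[\tilde A_0,\tilde A_1]=-k\alpha.\tag{27}
$$

We link the initial and final times through

$$
E_n(k)=k^{-1}[\tilde A_0,A_n].
$$

At $k=0$ both functionals equal the constant $\psi_1$, so $E_n$ is entire. Gronwall's inequality gives $|E_n|\le e^{C(1+|k|^2)}$.

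Now let $|\operatorname{Re}k|\ge\frac12$. The ratio $\omega=k\psi_2/\psi_1$ satisfies $\omega_x=k(q-\omega)+v\omega^2$. For $\operatorname{Re}k>0$, its periodic solution obeys

$$
\omega(x)=q(x)+\int_0^\infty e^{-ks}(v\omega^2-q_x)(x-s)\,ds.
$$

For $\operatorname{Re}k<0$ one integrates from the other side. By (23) this is a contraction, and $\omega=1+O(\alpha)$. Here and below, $O(\alpha)$ denotes a function analytic in $k$ and bounded by $C|\alpha|$ uniformly in both half-planes.

The periodic $\omega$ defines an eigenvector $\psi^+$ of the shift, with eigenvalue

$$
z=\exp\Big(\frac k2-\int_0^1v\omega\,dx\Big)=e^{k/2+O(\alpha)}\ne z^{-1}.\tag{28}
$$

We have $\partial_x\ln\psi_1^+=k/2-v\omega$ and

$$
\frac d{dt}\int_0^1\ln\psi_1^+\,dx=-\frac{k^2}2+\int_0^1\big(v^2\omega^2+2\omega v_x+2qv^2\omega\big)\,dx.
$$

By (23), the time integral of the last term is $O(\alpha)$. With a suitable normalization, both $\psi_1^+$ and $k\psi_2^+$ thus equal $\exp[kx/2-k^2t/2+O(\alpha)]$ for $|x|\le2$ and $0\le t\le y$.

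Define $F=\tilde A_0(\psi^+)/A_0(\psi^+)$. The second line of (26) gives $F=-\alpha e^{k^2y/2+O(\alpha)}/(e^{k/2}-z^{-1})$. Therefore

$$
G_{\rm out}\equiv-F(z-z^{-1})=\alpha\,e^{k^2y/2+O(\alpha)}.\tag{29}
$$

Let $\psi^-$ be the other eigenvector, normalized to unit Wronskian with $\psi^+$. By (27), both $A_0(\psi^+)A_0(\psi^-)$ and $\tilde A_0(\psi^+)\tilde A_0(\psi^-)$ equal $k\alpha/(z-z^{-1})$. Evaluating $E_n$ in this basis yields

$$
E_n=\alpha\,\frac{Fz^{-n}-F^{-1}z^n}{z-z^{-1}}=\frac{\alpha z^n}{G_{\rm out}}\big(1-F^2z^{-2n}\big).\tag{30}
$$

By analytic continuation, for all $k$,

$$
E_{n+1}+E_{n-1}=\Delta E_n,\qquad E_0^2-E_1E_{-1}=\alpha^2.\tag{31}
$$

### C. Integral equations

Let $n\in\{0,\pm1\}$. By (28)–(30), $E_ne^{k^2y/2-nk/2}=1+O(\alpha)$ on the lines $\operatorname{Re}k=\pm2$. The Phragmén–Lindelöf principle extends this to the strip between them. In particular, $E_n$ has no zeros there.

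Define

$$
M_n(k)=\frac{k^2y}2-\frac{nk}2+\begin{cases}\ln E_n,&|\operatorname{Re}k|<1,\\ \ln(\alpha z^n/G_{\rm out}),&|\operatorname{Re}k|>1.\end{cases}
$$

This function is $O(\alpha)$ everywhere and analytic off $\mathsf C$. By (30), its jump across $\mathsf C$ is $\ln(1-F^2z^{-2n})$, which decays like a Gaussian. Liouville's theorem gives

$$
M_n=c_n+\mathcal C\ln(1-F^2z^{-2n}),
$$

with constants $c_n=O(\alpha)$.

Put $G=\alpha e^{k^2y/2-M_0}$ and $Z=e^{k+M_1-M_{-1}}$. Outside the strip, $G=G_{\rm out}$, $Z=z^2$ and $Y=F^2$. These functions satisfy Eq. (3) with $g=\alpha e^{-c_0}$ and $\theta=c_{-1}-c_1$. Inside the strip,

$$
G=\alpha/E_0,\qquad Z=E_1/E_{-1}.\tag{32}
$$

To see uniqueness, regard (3) as a fixed-point problem for the two logarithms, in the Sobolev algebra $H^1(\mathsf C)$. The boundary values of $\mathcal C$ are bounded operators on this space, and $e^s-1$ stays away from zero on $\mathsf C$. The map is analytic and carries a factor $g^2e^{ys^2}$. It is therefore a contraction for small $g$, and its fixed point is analytic in $(g,\theta)$.

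### D. Conditions at $k=0$

At $k=0$, $\psi_1$ is constant and $\psi_2=h\psi_1+\text{const}$. Hence $\Delta(0)=2$, and (26) gives

$$
E_n(0)=E-n\alpha,\qquad E\equiv E_0(0).\tag{33}
$$

Taking the product of the two lines of (26) gives

$$
[\psi_2(0,0),\psi_2(n,y)]=\frac{2E_n-e^{k/2}E_{n-1}-e^{-k/2}E_{n+1}}{k\alpha^2}.
$$

As $k\to0$, the left side becomes $h(0,0)-h(n,y)=\Psi'-n$, by (25). The right side becomes $-[\Delta'(0)(E-n\alpha)+\alpha]/\alpha^2$, by (31) and (33). Since this holds for every $n$,

$$
\Delta'(0)=-\alpha,\qquad\alpha\Psi'=E-1.\tag{34}
$$

By (32),

$$
\Theta=\ln\frac{E_1(E_0+\alpha)}{E_{-1}(E_0-\alpha)},
$$

so (33) gives $\Theta(0)=0$. Differentiating both relations (31) at $k=0$, with $\Delta'(0)=-\alpha$, gives

$$
E_1'-E_0'=\tfrac12E(E-\alpha),\qquad E_0'-E_{-1}'=\tfrac12E(E+\alpha).
$$

Therefore $\Theta'(0)=E=\alpha/G(0)$. Together with (34), this proves Eq. (4).

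By the implicit function theorem, the first two conditions in (4) determine $\theta=2g+O(g^3)$ and $\alpha=g+O(g^3)$ uniquely. Equations (3) are invariant under $(k,g,\theta,G,Z)\to(-k,-g,-\theta,-G,1/Z)$, so $\Psi$ is even.

## V. Time-integrated current fluctuation

### A. Second and fourth cumulants

Write $\{f\}_m=(2\pi i)^{-1}\int_{\mathsf C}f(s)s^{-m}ds$, and let $f^{\rm in}$ and $f^{\rm out}$ be the values of $\mathcal Cf$ inside and outside the strip. Thus $f=f^{\rm in}-f^{\rm out}$ on $\mathsf C$. Set

$$
\kappa=\coth\frac s2,\qquad X=e^{ys^2}\kappa,\qquad Y_1=-\tfrac12e^{ys^2}\kappa'.
$$

The residues at $s=2\pi im$ give $\{X\}_0=2\sum_me^{-4\pi^2m^2y}=2\mathcal W'$. Integrating in $y$ gives $\{X\}_2=2\mathcal W$ and $\{X\}_4=2\mathcal I$, where $\mathcal I(y)=\int_0^y\mathcal W$.

At $\theta=0$, the second logarithm in (3) is $g^2X+g^4X_2+\cdots$, with

$$
X_2=2XY_1^{\rm out}-2Y_1X^{\rm out}+XY_1+\tfrac12e^{ys^2}X.
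$$

Including the shift $\theta=2g+\cdots$, we find

$$
\begin{aligned}
\Theta'(0)-1&=2\mathcal Wg^2+\big(\{X_2\}_2+4\{e^{ys^2}\kappa''\}_2\big)g^4+\cdots,\\
\alpha^2&=g^2+2\big(\{Y_1\}_1+2\mathcal W\big)g^4+\cdots.
\end{aligned}\tag{35}
$$

The leading order gives $\mathcal W_2=\mathcal W$, which is the result (1) of Ref. [12].

At the next order, integration by parts gives

$$
\{Y_1\}_1=2y\mathcal W'-\mathcal W,\qquad\{e^{ys^2}\kappa''\}_2=8y^2\mathcal W'-12y\mathcal W+12\mathcal I.
$$

Let $\Omega=X^{\rm out}=-2\sum_me^{-4\pi^2m^2y}/(s-2\pi im)$. Products of two outer parts integrate to zero, and $Y_1=ysX-X'/2$. Consequently

$$
\{X_2\}_2=\mathcal W(2y)+8y\mathcal W\mathcal W'-2\mathcal W^2-2y\{X\Omega\}_1+3\{X\Omega\}_3-2\{X\Omega'\}_2.
$$

Functions without an argument are evaluated at $y$. From $2\{X\Omega\}_m=\{(X^{\rm in})^2-X^2\}_m$ and $\kappa^2=1-2\kappa'$,

$$
\begin{aligned}
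\{X\Omega\}_1&=-\tfrac12-8y\mathcal W'(2y)+2\mathcal W(2y),\\
\{X\Omega\}_3&=2\mathcal W^2-y-8y\mathcal W(2y)+6\mathcal I(2y).
\end{aligned}
$$

Eliminating $g$ from (35), we obtain the scaling function of the fourth cumulant:

$$
\begin{aligned}
\mathcal W_4(y)={}&8y^2\mathcal W'(y)-12y\mathcal W(y)+12\mathcal I(y)-\tfrac y2\\
&+4y^2\mathcal W'(2y)+\big(\tfrac14-7y\big)\mathcal W(2y)+\tfrac92\mathcal I(2y)\\
&-\sum_{m\in\mathbb Z}e^{-4\pi^2m^2y}\int_{\mathsf C}\frac{ds}{2\pi i}\,\frac{e^{ys^2}\coth(s/2)}{s^2(s-2\pi im)^2}.
\end{aligned}\tag{36}
$$

### B. Asymptotic behavior of all cumulants

At every order in $g$ and $\theta$, the two logarithms in (3) are meromorphic, have poles only at $s=2\pi im$, and contain a factor $e^{ys^2}$. The contour can therefore be moved order by order. The statements below hold for each Taylor coefficient.

**Case 1: $y\ll1$**

Move the lines to $\operatorname{Re}s=\pm y^{-1/2}$. There $Y$ is smaller than any power of $y$. To the same accuracy, the second logarithm is $\mp\ln(1-g^2e^{ys^2})$. On the right line, $(2\pi i)^{-1}\int e^{ys^2}s^{-2}ds=\sqrt{y/\pi}$, so Eq. (4) becomes

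$$
\alpha\Psi'\simeq2\sqrt{y/\pi}\,\operatorname{Li}_{1/2}(g^2),\qquad\alpha\simeq g\,(1+\alpha\Psi').\tag{37}
$$

The leading term, $\Psi\simeq\sqrt{y/\pi}\operatorname{Li}_{3/2}(\alpha^2)$, is the known infinite-line result [3,7]. Equation (37) also gives all the power-law corrections on the ring. For example, $\mathcal W_4\simeq\sqrt{y/8\pi}-2y/\pi$.

**Case 2: $y\gg1$**

The poles with $m\ne0$ contribute $O(y^Ce^{-4\pi^2y})$. Up to this error, $\mathsf C$ can be replaced by the unit circle. The resulting equations again have a unique small solution, which we now construct.

Put

$$
k=2\alpha(1-\cosh a),\qquad u=-2\alpha\sinh a=\sqrt{k^2-4\alpha k},\qquad z=e^{u/2},
$$

with $\operatorname{Re}a>0$. For $|k|<2$, define coefficients $\gamma_m$ and a function $F$ by

$$
\ln\frac{\sinh(u/2)}{u/2}=\sum_{m\ge0}\gamma_m\cosh2ma,
$$

$$
\ln F=-a+\frac y2(k+2\alpha)u-\sum_m\gamma_m\sinh2ma.
$$

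Then

$$
-F(z-z^{-1})=\alpha(1-e^{-2a})\exp\Big[\frac y2(k+2\alpha)u+\sum_m\gamma_me^{-2ma}\Big].
$$

This expression and $z$ satisfy (28) and (29) throughout $|k|\ge\frac12$.

The map $a\to-a$ inverts both $F$ and $z$. The functions $E_n$ defined by (30) are therefore even and periodic in $a$. They are regular at $a=0$ and $a=i\pi$, so they are analytic in $|k|<2$. The argument of Sec. IV C, with the circle in place of $\mathsf C$, shows that they solve (3).

Moreover, $\Delta=2\cosh(u/2)=2-\alpha k+\cdots$, and letting $a\to0$ gives

$$
E_n(0)=1+2\alpha^2y+\sum_m2m\gamma_m-n\alpha.
$$

As in Sec. IV D, the first two conditions of (4) hold and $\Theta'(0)=E_0(0)$.

To sum the series, set $a=i\phi$ and use $\sum_m\gamma_m=0$ together with $\int_0^\pi(1-\cos2m\phi)\,d\phi/\sin^2\phi=2\pi m$. The result is

$$
\alpha\Psi'\simeq2\alpha^2y-\frac1\pi\int_0^\pi\ln\left[\frac{\sin(\alpha\sin\phi)}{\alpha\sin\phi}\right]\frac{d\phi}{\sin^2\phi}.\tag{38}
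$$

Inserting $-\ln(\sin x/x)=\sum_{j\ge1}2^{2j-1}|B_{2j}|x^{2j}/[j\,(2j)!]$ proves Eq. (5).

As a check, keep only the pole at $s=0$ in (36). Then $\mathcal W=y+\frac1{12}$ and $\mathcal I=\frac{y^2}2+\frac y{12}-\frac1{720}$, and the last sum equals $y^2+\frac y6-\frac1{360}$. The terms in $y^2$ and $y$ cancel, leaving $\mathcal W_4=1/1440$, in agreement with (5).

## VI. Comparison of models

By Eq. (2), a model enters the leading-order cumulants only through $D$ and $b$. The values of $D$ and $\chi$ calculated in Ref. [12] give the following table.

| Quantity | MCM I | MCM II | MCM III |
|---|---|---|---|
| $D$ | $\tilde\lambda/2$ | $\tilde\lambda/4$ | $\tilde\lambda/2$ |
| $b$ | $\tilde\lambda/(3-2\tilde\lambda)$ | $2\tilde\lambda/(3-2\tilde\lambda)$ | $\tilde\lambda/(3-2\tilde\lambda)$ |

MCM I has nearest-neighbor mass correlations in its steady state, whereas MCM III does not [12]. Nevertheless, all their current cumulants agree to leading order on the diffusive time scale.

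For every model, taking $L\to\infty$ and then $y\to\infty$ gives

$$
\frac{\langle\mathcal Q^4\rangle_c}L\to\frac{\rho^4b^3}{60},\qquad\frac{\langle\mathcal Q^6\rangle_c}L\to\frac{\rho^6b^5}{63}.
$$

Thus the variance crosses over from $T^{1/2}$ to linear growth, while the higher even cumulants cross over from $T^{1/2}$ to a plateau.

## VII. Summary and conclusion

The universal scaling found for the variance in Ref. [12] holds for every cumulant of the bond current, in all the mass transport processes of Sec. II. The derivation is microscopic, and it establishes the MFT prediction for these cumulants without detailed balance or an explicit steady state. The scaling functions are generated by Eqs. (3) and (4), which solve the MFT current problem on a ring at finite time.

Our results concern each cumulant at fixed $y$, and the limiting generating function near $\alpha=0$. They do not address large counting fields, where a transition to traveling waves is expected [9]. They also do not cover times that grow faster than $L^2$. When $T\to\infty$ is taken first, Ref. [8] predicts higher cumulants of order $T/L^2$. Comparing this with the plateau of order $L$ suggests that the plateau lasts until $T\sim L^3$, but we have not proved this.
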